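\documentclass[a4paper]{article}
\title{On Greenberg's Generalized Conjecture for the composite of a number field with a cyclic field of degree $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm, mathtools, stmaryrd, enumitem}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\qu}{\mathfrak{q}}
\newcommand{\el}{\mathfrak{l}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
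\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bbr}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Homo}{H}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\inv}{inv}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a number field with at least three complex places and $p$ an odd prime number that divides neither its discriminant nor its class number. We prove that, for a positive density of primes $\ell$, Greenberg's Generalized Conjecture holds for the composite of $k$ with the subfield of degree $p$ of $\Q(\mu_\ell)$. This is a special case of a theorem on almost all conductors with a given number of prime factors, in which the class number of $k$ is arbitrary. The results are unconditional. They require neither Leopoldt's Conjecture, nor Schanuel's Conjecture, nor the vanishing of any Iwasawa invariant of $k$ or of its subfields.
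\end{abstract}

\section{Introduction}
The unramified Iwasawa module of the composite of all $\Z_p$-extensions of a number field is expected to be very small. Most proofs of this expectation start from a field whose arithmetic at $p$ is already known to be simple. In this article we start from a field about which nothing of the kind is known, and show that the expectation holds after adjoining a suitable Gaussian period of degree $p$.

We first fix notation. Let $p$ be a prime number. For an algebraic extension $K/\Q$, we write $L(K)$ for the maximal unramified abelian pro-$p$-extension of $K$ and put $X(K)\coloneqq\Gal(L(K)/K)$. For a number field $k$, we write $\widetilde{k}$ for the composite of its $\Z_p$-extensions, $S_p(k)$ for the set of its $p$-adic primes, and $r_1(k)$, $r_2(k)$ for the numbers of its real and complex places. The Galois group of the maximal abelian pro-$p$-extension of $k$ unramified outside $p$ is denoted by $X_p(k)$.

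\subsection{Greenberg's Generalized Conjecture}
The module $X(\widetilde{k})$ is finitely generated over $\Z_p\bbr{\Gal(\widetilde{k}/k)}$ by \cite{Greenberg1973}. It is called pseudo-null if its annihilator has height at least $2$.
\begin{conjecture}[Greenberg's Generalized Conjecture {\cite[Conjecture~(3.5)]{Greenberg2001}}]\label{GGC}
For every number field $k$ and every prime number $p$, the module $X(\widetilde{k})$ is pseudo-null.
\end{conjecture}
Minardi \cite{Minardi} proved the conjecture for imaginary quadratic fields with class number prime to $p$. Under further assumptions, his result was extended by Itoh \cite{Itoh} to imaginary abelian quartic fields, by Fujii \cite{Fujii2017} to CM-fields, and by Kataoka \cite{Kataoka} to complex cubic fields. Fujii \cite{Fujii2022} found infinite families of abelian fields that satisfy his assumptions.

Yanagisawa \cite{Yanagisawa} unified these results in a criterion for fields of any signature in which an odd prime $p$ splits completely. The criterion asks that $p$ does not divide the class number, that the global units generate certain groups of local units, and that some $p$-adic determinants do not vanish. The last conditions follow from the weak $p$-adic Schanuel Conjecture. See \cite{Yanagisawa2} for further results on quartic CM-fields. In another direction, McCallum and Sharifi \cite{MS, Sharifi} verified the conjecture for $\Q(\mu_p)$ with $p<1000$ by means of cup products. Marshall \cite{Marshall} and Kleine \cite{Kleine} studied how pseudo-nullity passes from a field to its extensions.

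\subsection{Main results}
Let $k_0$ be a subfield of a number field $k$, and let $r\geq1$. We let $\cM_r$ denote the set of ideals of $k_0$ that are products of $r$ distinct primes, each of which splits completely in $k(\mu_p)$. Densities in $\cM_r$ are taken with respect to the norm. The case $k_0=\Q$ is the one we have mainly in mind.

\begin{thm}\label{main}
Let $k$ be a number field with $r_2(k)\geq3$, $p$ an odd prime number that is unramified in $k$, $k_0$ a subfield of $k$, and $r\geq1$. Then the following holds for all $\mm\in\cM_r$ outside a set of density $0$. Let $Q$ be the set of primes of $k$ dividing $\mm$, and let $K/k$ be a finite extension. Suppose the following.
\begin{enumerate}[label=(\Alph*)]
\item The Frobenius elements of the primes in $Q$ generate $X_p(k)/p$. \label{A}
\item $K$ is contained in the maximal pro-$p$-extension of $k$ unramified outside $p\mm$. \label{B}
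\item $K$ contains a cyclic extension $K_1/k$ of degree $p$ that is ramified at every prime in $Q$. \label{C}
\end{enumerate}
Then Conjecture~\ref{GGC} is true for $K$ and $p$.
\end{thm}
Condition~\ref{A} is a Chebotarev condition on $\mm$. If $k_0=\Q$ and $\mm=(m)$, then \ref{B} and \ref{C} hold for $K=kF$, where $F$ is any cyclic field of degree $p$ and conductor $m$. They also hold for the maximal $p$-extension of $k$ in the ray class field modulo $mp^n$, for every $n\geq0$. We obtain the following consequences.

\begin{cor}\label{cor prime}
Let $k$ be a number field with $r_2(k)\geq3$ and $p$ an odd prime number that divides neither the discriminant nor the class number of $k$. Then there is a set of primes $\ell\equiv1\pmod p$ of positive density such that Conjecture~\ref{GGC} is true for $kF$ and $p$, for every subfield $F\neq\Q$ of $\Q(\mu_\ell)$ of $p$-power degree.
\end{cor}

\begin{cor}\label{cor Galois}
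Let $k$ be a number field with $r_2(k)\geq3$ and $p$ an odd prime number that is unramified in $k$. Suppose that $k/\Q$ is Galois or that $p>[k:\Q]$. Put $k_0=\Q$ and $d\coloneqq\dim_{\F_p}X_p(k)/p$. Then there is a subset of $\cM_r$ of density at least $1-p^{d-r}$ such that Conjecture~\ref{GGC} is true for $kF$ and $p$, for every cyclic field $F$ of degree $p$ whose conductor lies in this subset.
\end{cor}
In particular, a totally imaginary Galois field of degree at least $6$ that is unramified at $p$ has index $p$ in infinitely many Galois fields satisfying Conjecture~\ref{GGC}. These fields are abelian, or CM, if the given field is.

\begin{rem}
The modules in question need not be trivial. If $k$ has a non-abelian unramified $p$-extension, then so does $K_1$, because $K_1/k$ is totally ramified at some prime. Since $\widetilde{K_1}/K_1$ is abelian, it follows that $X(\widetilde{K_1})\neq0$.
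\end{rem}
\begin{rem}
We do not prove Conjecture~\ref{GGC} for $k$ itself, and the method gives nothing for totally real fields. The densities refer to a fixed number $r$ of prime factors, and we do not estimate the exceptional set.
\end{rem}

\subsection{The method}
Suppose that the support of $X(\widetilde{K})$ contains a divisor. This divisor meets a fixed two-dimensional family of characters of $\Gal(\widetilde{k}/k)$ in characteristic $p$ at some non-trivial character $\chi$. We cannot reach a contradiction inside this family, since $k$ might violate Conjecture~\ref{GGC} or have a positive $\mu$-invariant. We therefore deform $\chi$ along $\Z_p$-extensions of $K_1$ that do not come from $k$. By Condition~\ref{A}, the first order part of this deformation is described by three characters of $k$ of order $p$ with independent ramification at $Q$. The obstruction to deforming a Selmer class is then a triple of matrices, which can be read off from Frobenius elements in a fixed infinite extension of $k$. The entries lie in an infinite field, and we show that the triple is non-degenerate with probability one, for all $\chi$ simultaneously.

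The use of cup products for pseudo-nullity goes back to \cite{MS, Sharifi}; see also \cite{LLSWW}. Bounding a jump locus by first order deformations is the idea of Green and Lazarsfeld \cite{GL}. Our reciprocity calculation is of Cassels--Tate type (see \cite{MorganSmith}), and its use is modelled on the governing fields of Smith \cite{Smith}. Lemma~\ref{lem sieve} is a version of the sieve of Ekedahl \cite{Ekedahl} and Poonen \cite{Poonen}.

\subsection*{Structure of the article}
In \S\ref{sec prelim} we choose the family of characters and prove three general lemmas. In \S\ref{sec governing} we define good tuples of Galois elements. We show in \S\ref{sec criterion} that good Frobenius elements imply pseudo-nullity, and in \S\ref{sec generic} that almost all tuples are good. In \S\ref{sec proof} we deduce the main results and give an application.

\section{Notation and preliminary lemmas}\label{sec prelim}
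From now on $k$, $p$, $k_0$, and $r$ are as in Theorem~\ref{main}. We write $r_i=r_i(k)$ and $S_p=S_p(k)$. Let $N$ be the Galois closure of $k/k_0$. Since $p$ is odd and unramified in $N$, neither $N$ nor any $k_v$ with $v\in S_p$ contains $\mu_p$. We let $G_E$ denote the absolute Galois group of a field $E$, and $G_v\subseteq G_k$ a decomposition group at $v$. For a finite set $T\supseteq S_p$ of primes, $k_T$ is the maximal extension of $k$ unramified at the finite primes outside $T$, and $G_T\coloneqq\Gal(k_T/k)$. Let $\omega$ be the cyclotomic character modulo $p$, and fix an isomorphism $\F_p(\omega)\simeq\mu_p$.

\subsection{A $\Z_p^2$-extension in general position}
For a subfield $E$ of $N$ containing $k_0$, put $V(E)\coloneqq\Hom(G_E,\Q_p)$. An element $\sigma\in G_{k_0}$ acts on $V(N)$ by $a^\sigma(g)=a(\sigma g\sigma^{-1})$, and restriction identifies $V(E)$ with $V(N)^{G_E}$. We use the notation $(\cdot)^\sigma$ for other functions on $G_N$ as well.

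\begin{lem}\label{lem plane}
There is a two-dimensional subspace $W\subseteq V(k)$ with the following properties.
\begin{enumerate}[label=(W\arabic*)]
\item $W\cap V(k')=0$ for every field $k'$ with $k_0\subseteq k'\subsetneq k$. \label{W1}
\item If a non-zero $a\in W$ vanishes on $G_v$ for all $v$ in a subset $\Sigma\subseteq S_p$, then $\sum_{v\in\Sigma}[k_v:\Q_p]<r_1+r_2$. \label{W2}
\item For every $v\in S_p$, some $a\in W$ does not vanish on $G_v$. \label{W3}
\item No $\sigma\in G_{k_0}\setminus G_k$ acts on $W$ by a scalar. \label{W4}
\end{enumerate}
\end{lem}
\begin{proof}
A general plane in $V(k)$ meets finitely many given subspaces of codimension at least $2$ trivially, and lies in none of finitely many given proper subspaces. So it suffices to estimate the codimensions of the subspaces involved.

We have $\dim V(E)=r_2(E)+1+\delta(E)$, where the Leopoldt defect $\delta(E)$ does not decrease in extensions. If $k'\subsetneq k$, then $r_2(k')\leq r_2/2$. Hence $V(k')$ has codimension at least $r_2/2>1$, which gives \ref{W1}.

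Suppose that $\sum_{v\in\Sigma}[k_v:\Q_p]\geq r_1+r_2$. By class field theory, the elements of $V(k)$ unramified at $\Sigma$ are the homomorphisms $\prod_{v\in S_p\setminus\Sigma}\mathcal{O}_{k_v}^\times\to\Q_p$ that vanish on the global units. This product has rank at most $r_2$, and the global units have infinite image in it unless $\Sigma=S_p$. So these elements form a space of dimension at most $r_2-1\leq\dim V(k)-2$. This gives \ref{W2}.

Let $a_0\in V(k)$ be the logarithm of the $p$-adic cyclotomic character. It does not vanish on $G_v$, which gives \ref{W3}. Let $\sigma\in G_{k_0}\setminus G_k$. An eigenspace of $\sigma$ with eigenvalue different from $1$ does not contain $a_0$, and the vectors of $V(k)$ fixed by $\sigma$ form one of the spaces $V(k')$ above. This gives \ref{W4}.
\end{proof}

Fix such a $W$, and let $\Gamma\simeq\Z_p^2$ be the corresponding quotient of $G_k$. Put $\Omega\coloneqq\F_p\bbr{\Gamma}$, let $\MM$ be its maximal ideal, and let $\chi\colon G_k\to\Omega^\times$ be the tautological character. The letter $P$ denotes a prime ideal of $\Omega$ of height at most $1$. Let $\kappa_P$ be the field of fractions of $\Omega/P$, and $\chi_P$ the reduction of $\chi$. The image of $\chi_P$ is non-trivial and torsion-free. Put
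\[
\Sigma_P\coloneqq\{v\in S_p\mid \chi_P(G_v)=1\},\qquad e_P\coloneqq r_1+r_2-\sum_{v\in\Sigma_P}[k_v:\Q_p].
\]
Let $\cR$ be a set of representatives of $G_k\backslash G_{k_0}$.

\begin{lem}\label{lem characters}
We have $e_P\geq1$ and $\Sigma_{(0)}=\emptyset$. The characters $\chi_P^\sigma$ of $G_N$, for $\sigma\in\cR$, are pairwise distinct.
\end{lem}
\begin{proof}
The kernel of $\chi_P$ on $\Gamma$ has rank at most $1$, so some non-zero $a\in W$ factors through $\chi_P$. Then \ref{W2} gives $e_P\geq1$, and \ref{W3} gives $\Sigma_{(0)}=\emptyset$. If $\chi_P^\sigma=\chi_P^{\sigma'}$, then $a$ is fixed by $\sigma\sigma'^{-1}$, so $\sigma\sigma'^{-1}\in G_k$ by \ref{W1}.
\end{proof}

\subsection{Triples of matrices}
Let $R^j$ be the space of forms of degree $j$ in $\F_p[s_1,s_2]$. Consider the operators
\[
\delta_0\coloneqq-s_1^2\frac{\partial}{\partial s_1}-s_2^2\frac{\partial}{\partial s_2},\qquad \delta_1\coloneqq s_1,\qquad\delta_2\coloneqq s_2,
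\]
which raise the degree by $1$. Let $\kappa$ be a field of characteristic $p$. A triple $(\Phi_0,\Phi_1,\Phi_2)$ of linear maps $U'\to U$ between finite-dimensional $\kappa$-vector spaces is called \emph{non-degenerate} if the map
\begin{equation}\label{eq operator}
\sum_{i=0}^2\Phi_i\otimes\delta_i\colon U'\otimes_{\F_p} R^{j-1}\longrightarrow U\otimes_{\F_p} R^j
\end{equation}
is surjective for all large $j$.

\begin{lem}\label{lem triple}
Let $h'>h\geq0$. There is an integer $j_0$, independent of $\kappa$, such that a triple of $h\times h'$ matrices is non-degenerate if and only if \eqref{eq operator} is surjective for $j_0\leq j<j_0+p$. The degenerate triples form a closed subvariety of codimension at least $h'-h$, defined over $\F_p$.
\end{lem}
\begin{proof}
The $\delta_i$ commute with $s_1^p$ and $s_2^p$, and $R^{j+p}=s_1^pR^j+s_2^pR^j$ for $j\geq p-1$. Thus surjectivity in a degree $j\geq p-1$ implies surjectivity in degree $j+p$. The open subschemes of $\Mat_{h\times h'}^3$ on which \eqref{eq operator} is surjective in the degrees $j,\ldots,j+p-1$ therefore increase with $j$. This chain becomes stationary, which gives $j_0$.

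The degenerate locus is a cone, so each of its components meets the linear subspace $\Phi_0=0$. Hence its codimension is at least the codimension, inside this subspace, of its intersection with the subspace. A triple $(0,\Phi_1,\Phi_2)$ is degenerate exactly when $\lambda_1\Phi_1+\lambda_2\Phi_2$ has rank less than $h$ for some $(\lambda_1:\lambda_2)\in\mathbb{P}^1(\overline{\kappa})$. For a fixed point of $\mathbb{P}^1$ this is a condition of codimension $h'-h+1$. The assertion follows.
\end{proof}

\subsection{Two lemmas on Haar measures}
Compact groups carry their Haar probability measure. We call a closed subring $A\subseteq\Omega/P$ \emph{large} if $\Omega/P$ is integral over $A$. A large subring is infinite, because $\Omega/P$ is not a field. By Fubini's theorem, a non-zero polynomial over $\kappa_P$ in $m$ variables therefore vanishes only on a null subset of $A^m$. The image in $\Omega/P$ of a large subring of $\Omega$ is large.

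\begin{lem}\label{lem sieve}
Let $A\subseteq\Omega$ be a large subring, and $\mathcal{Y}\subseteq\mathbb{A}^m_\Omega$ a closed subscheme whose generic fibre has codimension at least $2$. Then there is a finite set $\mathcal{P}$ of primes such that almost every $t\in A^m$ satisfies $(t\bmod P)\notin\mathcal{Y}(\kappa_P)$ for all $P\notin\mathcal{P}$ of height $1$.
\end{lem}
\begin{proof}
If $m\leq1$, then the generic fibre is empty, and the ideal of $\mathcal{Y}$ contains a non-zero element of $\Omega$. So let $m\geq2$ and argue by induction. The ideal of $\mathcal{Y}$ contains a non-zero polynomial $f$ in the first $m-1$ variables. Let $\mathcal{Y}'\subseteq\mathbb{A}^{m-1}_\Omega$ be defined by the coefficients, with respect to the last variable, of the equations of $\mathcal{Y}$. Since $\mathcal{Y}'\times\mathbb{A}^1\subseteq\mathcal{Y}$, the induction hypothesis applies to $\mathcal{Y}'$ and gives a set $\mathcal{P}$.

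Almost every $t'\in A^{m-1}$ satisfies $f(t')\neq0$ and avoids $\mathcal{Y}'$ modulo every $P\notin\mathcal{P}$. Fix such a $t'$ and let $P\notin\mathcal{P}$. The fibre of $\mathcal{Y}$ over $t'\bmod P$ is finite, and it is empty unless $P$ is one of the finitely many primes dividing $f(t')$. Almost every $t_m\in A$ avoids all these fibres.
\end{proof}

\begin{lem}\label{lem interior}
Let $\cG$ be a profinite group, $\mathcal{A}$ a noetherian ring of continuous functions $\cG\to\Omega$ that is stable under left translations, and $\mathfrak{a}$ an ideal of $\Omega$. Then for every $E\subseteq\mathcal{A}$, the set $Z(E)\coloneqq\{\vp\in\cG\mid f(\vp)\in\mathfrak{a}\text{ for all }f\in E\}$ differs from its interior by a null set.
\end{lem}
\begin{proof}
The sets $Z(E)$ are closed and satisfy the descending chain condition. Their family is stable under intersections and left translations. Let $Y$ be a minimal member of positive measure. Then each $Z(E)$ either contains a given translate of $Y$ or meets it in a null set. In particular, distinct translates of $Y$ meet in null sets, so there are finitely many of them. The stabilizer of $Y$ is thus closed of finite index, and $Y$ is open. Since the translates of $Y$ cover $\cG$, the assertion follows.
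\end{proof}

\section{Governing cochains}\label{sec governing}
Our Galois modules over $\kappa_P$ are of the form $M\otimes\kappa_P$, where $M$ is a finitely generated $\Omega/P$-module with a continuous action. Their cochains are the continuous cochains of $M$, tensored with $\kappa_P$. Local and global duality and the Euler characteristic formulas extend to such modules by passing to the limit (see \cite{NSW, Nekovar}).

\subsection{Construction of the cochains}\label{subsec cochains}
Write $\kappa=\kappa_P$, and define
\begin{align*}
C_P&\coloneqq\Ker\Bigl(\Homo^1(G_{S_p},\kappa(\chi_P))\to\bigoplus_{v\in S_p\setminus\Sigma_P}\Homo^1(G_v,\kappa(\chi_P))\Bigr),\\
C_P^*&\coloneqq\Ker\Bigl(\Homo^1(G_{S_p},\kappa(\omega\chi_P^{-1}))\to\bigoplus_{v\in\Sigma_P}\Homo^1(G_v,\kappa(\omega\chi_P^{-1}))\Bigr).
\end{align*}
Let $h$ and $h'$ be their dimensions. They depend on $P$, and we have no bound for $h$.

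\begin{lem}\label{lem excess}
If $P$ has height $1$, then $h'-h=e_P$.
\end{lem}
\begin{proof}
These are dual Selmer groups, so we can apply the Greenberg--Wiles formula \cite[(8.7.9)]{NSW}. The global invariants vanish. Hence $h-h'$ is the sum, over the places above $p$ and $\infty$, of the dimension of the local condition minus $\dim\Homo^0(G_v,\kappa(\chi_P))$. An archimedean place contributes $-1$, and a prime in $S_p\setminus\Sigma_P$ contributes $0$. A prime $v\in\Sigma_P$ contributes $[k_v:\Q_p]$, since $\mu_p\not\subseteq k_v$.
\end{proof}

Let $S$ be the set of primes of $k$ above a finite set of primes of $k_0$. We choose it so that $S\supseteq S_p$, $N\subseteq k_S$, the extension $k_S/k_0$ is Galois, and $S$ generates the class group of $k$.

Let $c$ be a column of $h$ cocycles representing a basis of $C_P$, and $x$ a row of $h'$ cocycles representing a basis of $C_P^*$. Then $c\cup x$ is an $h\times h'$ matrix of $2$-cocycles with values in $\kappa(\omega)$. It is locally trivial everywhere, because we can make the following choices on $G_v$:
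\begin{itemize}
\item for $v\in S_p\setminus\Sigma_P$, a column $m_v$ with $c=dm_v$, which is unique;
\item for $v\in\Sigma_P$, a row $y_v$ with $x=dy_v$;
\item for $v\in S\setminus S_p$, an unramified cochain $z_v^{\mathrm{ur}}$ with $dz_v^{\mathrm{ur}}=-c\cup x$.
\end{itemize}
We have $\Homo^2(G_S,\kappa(\omega))=\Homo^2(G_S,\mu_p)\otimes\kappa$, and this group injects into the sum of the local groups because the $S$-class group is trivial. So there is a matrix $z$ of $1$-cochains on $G_S$ with $dz=-c\cup x$, that is,
\begin{equation}\label{eq z}
z(gg')=z(g)+\omega(g)z(g')+\omega(g)\chi_P(g)^{-1}c(g)x(g').
\end{equation}
In the three cases above, we put respectively
\[
z_v\coloneqq z+m_v\cup x,\qquad z_v\coloneqq z-c\cup y_v,\qquad z_v\coloneqq z-z_v^{\mathrm{ur}}.
\]
Each $z_v$ is a matrix of $1$-cocycles on $G_v$ with values in $\kappa(\omega)$.

Next we show that $z$ takes many values. Put $H\coloneqq\Gal(k_S/\widetilde{N}(\mu_p))$, and let $H'$ be its closed commutator subgroup. Both groups are normal in $\Gal(k_S/k_0)$. The cocycles $c$ and $x$ are homomorphisms on $H$, so they vanish on $H'$. By \eqref{eq z}, multiplying $g\in\Gal(k_S/N(\mu_p))$ on the right by $n\in H'$ does not change $\chi_P(g)$, $c(g)$, or $x(g)$, and it adds $z(n)$ to $z(g)$.

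\begin{lem}\label{lem large}
There are a large subring $A\subseteq\Omega/P$ and a $\kappa$-basis $(b_\nu)_\nu$ of $\Mat_{h\times h'}(\kappa)^{\cR}$ such that the image of the homomorphism
\[
H'\to\Mat_{h\times h'}(\kappa)^{\cR},\qquad n\mapsto(z^\sigma(n))_{\sigma\in\cR},
\]
contains $\sum_\nu Ab_\nu$.
\end{lem}
\begin{proof}
Consider the image of $H$ in $(\kappa^h)^\cR\oplus(\kappa^{h'})^\cR$ under $((c^\sigma)_\sigma,(x^\sigma)_\sigma)$. It is stable under $G_N$, which acts on the components through $\chi_P^\sigma$ and $\omega(\chi_P^\sigma)^{-1}$. Some $\gamma\in G_N$ is trivial on $\widetilde{N}$ and has $\omega(\gamma)\neq1$. So the image is a direct sum $B\oplus B'$ with $B\subseteq(\kappa^h)^\cR$ and $B'\subseteq(\kappa^{h'})^\cR$.

The abelian normal subgroup $\Gal(\widetilde{N}(\mu_p)/N)$ of $\Gal(\widetilde{N}(\mu_p)/k)$ acts non-trivially on $\kappa(\chi_P)$. Hence all its cohomology groups vanish, and restriction to $H$ is injective on $C_P$. Thus each projection of $B$ spans $\kappa^h$. The characters $\chi_P^\sigma$ are distinct by Lemma~\ref{lem characters}, so $B$ spans $(\kappa^h)^\cR$. In the same way, $B'$ spans $(\kappa^{h'})^\cR$.

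Let $A$ be the image, under $\chi_P$, of the ring of $\Gal(N/k_0)$-invariants of $\F_p\bbr{\Gal(\widetilde{N}/N)}$. It is large. An invariant element acts by the same scalar on all components of $B$, so $B$ is an $A$-module.

If $g,g'\in H$ map to $(\beta,0)$ and $(0,\beta')$, then \eqref{eq z} gives $z^\sigma(gg'g^{-1}g'^{-1})=\beta_\sigma\beta'_\sigma$. The tuples $(\beta_\sigma\beta'_\sigma)_\sigma$ span $\Mat_{h\times h'}(\kappa)^\cR$, and their set is stable under $A$. It remains to choose a basis among them.
\end{proof}

We now make these choices compatibly. First take $P=(0)$. After scaling, all the cochains above have values in $\Omega$. The global and local cohomology groups of $\Omega(\chi)$ and $\Omega(\omega\chi^{-1})$ are finitely generated over $\Omega$. They, and the cokernel of the localization map defining $C_{(0)}$, become free after inverting a suitable non-zero $g_0\in\MM$. Enlarging $g_0$, and using the long exact sequence for multiplication by a generator of $P$, we obtain the following for every $P\not\ni g_0$ of height $1$:
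\begin{itemize}
\item $\Sigma_P=\emptyset$, and the reductions of $c$ and $x$ represent bases of $C_P$ and $C_P^*$;
\item the basis $(b_\nu)_\nu$ of Lemma~\ref{lem large} for $(0)$ remains a basis modulo $P$.
\end{itemize}
We call these primes \emph{ordinary}, and for them we use the reductions of the cochains chosen for $(0)$. For ordinary primes, $h'-h=r_1+r_2\geq3$. The finitely many primes of height $1$ containing $g_0$ are called \emph{special}. For each of them we make the choices separately.

\subsection{Good tuples}
Put $\cG\coloneqq\Gal(k_S/N(\mu_p))^r$ and $I\coloneqq\{1,\ldots,r\}\times\cR$. For $\vp=(\vp_1,\ldots,\vp_r)\in\cG$ and $\iota=(j,\sigma)\in I$, put $\vp_\iota\coloneqq\sigma\vp_j\sigma^{-1}$.

A \emph{type} consists of classes $\psi_{i,v}\in\Homo^1(G_v,\F_p)$ for $0\leq i\leq2$ and $v\in S$, together with a $3\times I$ matrix $(\ve_{i,\iota})$ over $\F_p$ of rank $3$. There are finitely many types. Given $P$, $\vp$, and a type, we define linear maps $\alpha\colon\kappa^{h'}\oplus\kappa^I\to\kappa^I$ and $\Phi_i\colon\kappa^{h'}\oplus\kappa^I\to\kappa^h$ by
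\begin{align*}
\alpha(\xi,y)&\coloneqq\bigl(x(\vp_\iota)\xi-(\chi_P(\vp_\iota)^{-1}-1)y_\iota\bigr)_{\iota\in I},\\
\Phi_i(\xi,y)&\coloneqq\sum_{v\in S}\inv_v(\psi_{i,v}\cup z_v)\,\xi+\sum_{\iota\in I}\ve_{i,\iota}\bigl(z(\vp_\iota)\xi-\chi_P(\vp_\iota)^{-1}c(\vp_\iota)y_\iota\bigr).
\end{align*}

\begin{df}
A tuple $\vp\in\cG$ is \emph{good at $P$} if $\alpha$ is surjective and, for every type, the restriction of $(\Phi_0,\Phi_1,\Phi_2)$ to $\Ker\alpha$ is non-degenerate. It is \emph{good} if it is good at every prime of height $1$.
\end{df}

\section{A criterion for pseudo-nullity}\label{sec criterion}
Let $\mm=\el_1\cdots\el_r\in\cM_r$ be prime to $S$, and let $\vp_j$ be a Frobenius element above $\el_j$. Then $\vp=(\vp_j)_j$ lies in $\cG$. The primes in $Q$ are indexed by $I$ in such a way that $\vp_\iota$ is a Frobenius element of the prime with index $\iota$. We identify $Q$ with $I$ and choose the groups $G_\qu$ accordingly. In this section we prove the following.

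\begin{prop}\label{prop criterion}
Suppose that $\vp$ is good and that Conditions~\ref{A}, \ref{B}, and \ref{C} hold. Then $X(\widetilde{K})$ is pseudo-null.
\end{prop}

Put $G\coloneqq G_{S_p\cup Q}$. For $\qu\in Q$ and $\psi\in\Homo^1(G_\qu,\F_p)$, define $\ve_\qu(\psi)\in\F_p$ by
\[
\inv_\qu(\psi\cup w)=\ve_\qu(\psi)\,w(\vp_\qu)\qquad\text{for all unramified }w\in\Homo^1(G_\qu,\F_p(\omega)).
\]
This makes sense because $\omega$ is trivial on $G_\qu$. By local duality, $\ve_\qu(\psi)=0$ if and only if $\psi$ is unramified.

\subsection{New $\Z_p$-extensions}
Let $\theta_0\colon G\to\F_p$ be a character that cuts out $K_1$. Put $\mathcal{O}\coloneqq\Z_p[\rho]/(1+\rho+\cdots+\rho^{p-1})$, and let $g\in G$ act on $\mathcal{O}$ by $\rho^{\theta_0(g)}$.

\begin{lem}\label{lem genus}
There are cocycles $a_1,a_2\colon G\to\mathcal{O}$ whose reductions $\theta_1,\theta_2\colon G\to\F_p$ modulo $\rho-1$ are such that the matrix $(\ve_\qu(\theta_i))_{0\leq i\leq2,\,\qu\in Q}$ has rank $3$.
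\end{lem}
\begin{proof}
By the global Euler characteristic formula, the $\mathcal{O}$-rank of $\Homo^1(G,\mathcal{O})$ is at least $r_2\geq3$. So its image $\mathcal{K}\simeq\Homo^1(G,\mathcal{O})/(\rho-1)$ in $\Homo^1(G,\F_p)$ has dimension at least $3$. It contains $\theta_0$, which is the reduction of $g\mapsto(\rho^{\theta_0(g)}-1)/(\rho-1)$. It therefore suffices to show that $(\ve_\qu)_{\qu\in Q}$ is injective on $\mathcal{K}$.

Let $a\colon G\to\mathcal{O}$ be a cocycle with reduction $\psi$, and let $\qu\in Q$. The restriction of $a$ to $G_\qu$ factors through the tame quotient. Since $\theta_0$ is ramified at $\qu$, we can choose a generator $\tau$ of tame inertia and a Frobenius lift $\phi$ with $\theta_0(\tau)=1$ and $\theta_0(\phi)=0$. Apply $a$ to the relation $\phi\tau\phi^{-1}=\tau^{q}$, where $q\equiv1\pmod p$ is the norm of $\qu$. We get $a(\tau)+(1-\rho)a(\phi)=a(\tau)$, so $a(\phi)=0$. Thus, if $\psi$ is unramified at all primes in $Q$, it is a character of $X_p(k)$ that kills their Frobenius elements. Then $\psi=0$ by Condition~\ref{A}.
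\end{proof}

From now on we use the type given by $\psi_{i,v}=\theta_i|_{G_v}$ and $\ve_{i,\qu}=\ve_\qu(\theta_i)$.

Put $R\coloneqq\F_p\bbr{s_1,s_2}$ and $\nn\coloneqq(s_1,s_2)$. Let $\rho$ act on $R$ as the automorphism $s_i\mapsto s_i/(1+s_i)$, which has order $p$. The product of the conjugates of $1+s_i=s_i/\rho(s_i)$ is $1$, so $(1+s_i)^a$ is defined for $a\in\mathcal{O}$. By the cocycle relation, the formula
\[
g*w\coloneqq(1+s_1)^{a_1(g)}(1+s_2)^{a_2(g)}\rho^{\theta_0(g)}(w)
\]
defines a continuous action of $G$ on $R$. It preserves the powers of $\nn$, and
\begin{equation}\label{eq first order}
g*w\equiv w+\sum_{i=0}^2\theta_i(g)\,\delta_iw\pmod{\nn^{j+1}}\qquad(w\in R^{j-1}).
\end{equation}
The group $G_{K_1}$ acts through multiplication by a character $\eta\colon G_{K_1}\to1+\nn$.

\subsection{Boundedness of Selmer groups}
Fix a prime $P$ of height $1$ and write $\kappa=\kappa_P$. For a $G$-module $M$ that is a successive extension of copies of $\kappa(\chi_P)$, put
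\[
\Sel(M)\coloneqq\Ker\Bigl(\Homo^1(G,M)\to\bigoplus_{v\in S_p\setminus\Sigma_P}\Homo^1(G_v,M)\Bigr).
\]
Such modules have no invariants under $G$, or under $G_v$ for $v\in S_p\setminus\Sigma_P$. Hence $\Sel$ is left exact. Let
\[
D_j\coloneqq\Hom(R/\nn^j,\kappa),\qquad(g\lambda)(w)\coloneqq\chi_P(g)\,\lambda(g^{-1}*w).
\]

\begin{lem}\label{lem bounded}
If $\vp$ is good at $P$, then $\dim_\kappa\Sel(D_j)$ is bounded as $j\to\infty$.
\end{lem}
\begin{proof}
We first show that $\Sel(\kappa(\chi_P))=C_P$. Put $Q_0\coloneqq\{\qu\in Q\mid\chi_P(\vp_\qu)=1\}$. At the other primes of $Q$, the local cohomology of $\kappa(\chi_P)$ vanishes. So for $c'\in\Sel(\kappa(\chi_P))$ and $\xi\in\kappa^{h'}$, global reciprocity for $c'\cup x\xi$ gives
\[
\sum_{\qu\in Q_0}\ve_\qu(c')\,x(\vp_\qu)\xi=0.
\]
Since $\alpha$ is surjective, so is $\xi\mapsto(x(\vp_\qu)\xi)_{\qu\in Q_0}$. Thus $c'$ is unramified at $Q$, as claimed.

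Now it suffices to show that $\Sel(D_{j+1})\to\Sel(D_{j+1}/D_j)=\Hom(R^j,C_P)$ is zero for large $j$. Let $\lambda$ be a cocycle representing a class in $\Sel(D_{j+1})$. After changing it by a coboundary, there is a linear map $u$ from $R^j$ to the space of rows of length $h$ such that $\lambda(g)(w')=u(w')c(g)$ for $w'\in R^j$. We have to prove that $u=0$.

Fix $w\in R^{j-1}$, and put $u_i\coloneqq u(\delta_iw)$ and $b(g)\coloneqq-\lambda(g)(w)$. Then $b$ is a cochain with values in $\kappa(\chi_P)$. By \eqref{eq first order}, the cocycle relation for $\lambda$ gives
\[
db=-\sum_{i}\theta_i\cup u_ic.
\]
Let $(\xi,y)\in\Ker\alpha$. Since $dz=-c\cup x$, the cochain
\[
\Theta\coloneqq b\cup x\xi+\sum_i\theta_i\cup u_iz\xi
\]
is a $2$-cocycle on $G_{S\cup Q}$ with values in $\kappa(\omega)$. We compute its local invariants.

Let $v\in S_p\setminus\Sigma_P$. Then $\lambda=d\lambda_v$ on $G_v$ for some $\lambda_v\in D_{j+1}$. The uniqueness of $m_v$ gives $\lambda_v(\delta_iw)=u_im_v$. By \eqref{eq first order}, we obtain $b=\sum_i\theta_i\cup u_im_v-d(\lambda_v(w))$ on $G_v$. So $\Theta$ is cohomologous to $\sum_i\theta_i\cup u_iz_v\xi$ on $G_v$.

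Let $v\in\Sigma_P$. Then $b\cup x\xi=db\cup y_v\xi-d(b\cup y_v\xi)$ on $G_v$, and we reach the same conclusion.

Let $v\in S\setminus S_p$. Then $\Theta-\sum_i\theta_i\cup u_iz_v\xi$ is an unramified $2$-cocycle, and hence a coboundary on $G_v$.

Let $\qu\in Q$. The equation $\alpha(\xi,y)=0$ means that $x\xi=dy_\qu$ on $G_\qu$. As for $v\in\Sigma_P$, the cocycle $\Theta$ is cohomologous to $\sum_i\theta_i\cup u_i(z\xi-c\cup y_\qu)$. Here $z\xi-c\cup y_\qu$ is an unramified cocycle, whose value at $\vp_\qu$ is $z(\vp_\qu)\xi-\chi_P(\vp_\qu)^{-1}c(\vp_\qu)y_\qu$.

The other invariants vanish, and the sum of all invariants is zero. Therefore
\[
\sum_{i=0}^2u(\delta_iw)\,\Phi_i(\xi,y)=0\qquad\text{for all }w\in R^{j-1}\text{ and }(\xi,y)\in\Ker\alpha.
\]
In other words, $u$, viewed as a linear form on $\kappa^h\otimes R^j$, kills the image of \eqref{eq operator} for $U'=\Ker\alpha$. By non-degeneracy, $u=0$ if $j$ is large.
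\end{proof}

\subsection{Proof of Proposition~\ref{prop criterion}}
Put $\Lambda\coloneqq\Z_p\bbr{\Gal(\widetilde{K}/K)}$ and $X\coloneqq X(\widetilde{K})$. Suppose that $X$ is not pseudo-null. Then the support of $X$ contains the zero locus of a prime element $f\in\Lambda$.

The character $\chi\eta^{-1}$ of $G_K$ takes values in a torsion-free abelian pro-$p$-group and is finitely ramified. So it factors through $\Gal(\widetilde{K}/K)$ and induces a local homomorphism $\Lambda\to\Omega\bbr{s_1,s_2}$. The constant term of the image of $f$ lies in $\MM$, and hence in some prime $P$ of height $1$. Put $\kappa=\kappa_P$. The image of $f$ in $\kappa\bbr{s_1,s_2}$ is not a unit. So the finitely generated module $X\otimes_\Lambda\kappa\bbr{s_1,s_2}$ has a support of positive dimension. It follows that the dimension of
\[
\Hom_\Lambda(X,D_j)=\Hom_\kappa\bigl(X\otimes_\Lambda\kappa\bbr{s_1,s_2}/\nn^j,\,\kappa\bigr)
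\]
tends to infinity with $j$. Here we used that $G_K$ acts on $D_j$ by $\chi_P\eta^{-1}$.

If $\gamma\in G_K$ satisfies $\chi_P(\gamma)\neq1$, then $\gamma-1$ is invertible on $D_j$. So $D_j$ has no cohomology over an abelian subquotient of $G_K$ that acts on $D_j$ and on which $\chi_P$ is non-trivial. Applying this to $\Gal(\widetilde{K}/K)$, we obtain
\[
\Homo^1(\Gal(L(\widetilde{K})/K),D_j)\simeq\Hom_\Lambda(X,D_j).
\]
The decomposition groups in $\Gal(L(\widetilde{K})/K)$ are abelian, and $\chi_P$ is non-trivial on those above $S_p\setminus\Sigma_P$. Hence all these classes are locally trivial above $S_p\setminus\Sigma_P$. By Shapiro's Lemma, we get an injection
\[
\Hom_\Lambda(X,D_j)\longrightarrow\Sel(D_j\otimes\F_p[G_k/G_K]).
\]
By Condition~\ref{B}, the module $\F_p[G_k/G_K]$ is a successive extension of trivial modules. Thus the right hand side has dimension at most $[K:k]\dim_\kappa\Sel(D_j)$, which is bounded by Lemma~\ref{lem bounded}. This contradiction proves the proposition. \qed

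\section{Almost all tuples are good}\label{sec generic}
In this section we prove the following. Openness is needed in order to apply Chebotarev's theorem.

\begin{prop}\label{prop generic}
The set of good tuples contains an open subset of $\cG$ of measure $1$.
\end{prop}

We begin with the map $\alpha$.

\begin{lem}\label{lem alpha}
For almost every $\vp\in\cG$, the following holds at every prime $P$ of height $1$: the map $\alpha$ is surjective, and the projection of $\Ker\alpha$ to $\kappa^{h'}$ has dimension greater than $h$.
\end{lem}
\begin{proof}
For a fixed $P$, the character $\chi_P$ has infinite image on every open subgroup. So almost every $\vp$ satisfies $\chi_P(\vp_\iota)\neq1$ for all $\iota\in I$ and all special $P$. At such a prime, $\alpha$ is surjective and $\Ker\alpha$ projects onto $\kappa^{h'}$. Moreover $h'>h$ by Lemmas~\ref{lem characters} and \ref{lem excess}.

For ordinary primes we have $h'\geq h+3$. So it suffices to show, for almost every $\vp$ and every ordinary $P$, that at most one $\iota$ satisfies $\chi_P(\vp_\iota)=1$, and that $x(\vp_\iota)\not\equiv0\pmod P$ for this $\iota$.

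Almost surely the image of $\vp_\iota$ in $\Gamma$ is non-trivial. Write it as $\gamma^{p^n}$ with $\gamma\notin\Gamma^p$. Then $\chi(\vp_\iota)-1=(\gamma-1)^{p^n}$ has the single prime divisor $P_\iota\coloneqq(\gamma-1)$. We have $P_\iota=P_{\iota'}$ only if $\vp_\iota$ and $\vp_{\iota'}$ are linearly dependent in $\Gamma$. Let $\iota=(j,\sigma)$ and $\iota'=(j',\sigma')$ be distinct. If $j\neq j'$, the two elements are independent random variables, and linear dependence has probability $0$. If $j=j'$, linear dependence means that $a^\sigma b^{\sigma'}-b^\sigma a^{\sigma'}$ vanishes at $\vp_j$, where $a,b$ is a basis of $W$. This is a quadratic form on $\Gal(\widetilde{N}/N)$. If it were zero, unique factorization would show that $(a^{\sigma'},b^{\sigma'})$ is a scalar multiple of $(a^\sigma,b^\sigma)$, contrary to \ref{W4}. So the $P_\iota$ are almost surely distinct.

Finally, fix the coset of $\vp$ modulo $H^r$. This fixes $P_\iota$, which we may assume to be ordinary. On this coset, $x(\vp_\iota)\bmod P_\iota$ is uniformly distributed on a translate of a unit multiple of the group $x(H)\bmod P_\iota$. This group is non-zero, as in the proof of Lemma~\ref{lem large}. It is stable under multiplication by the infinitely many values of $\omega\chi_{P_\iota}^{-1}$ on $G_N$, so it is infinite. Hence $x(\vp_\iota)\not\equiv0\pmod{P_\iota}$ almost surely.
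\end{proof}

Next we vary $z$ while keeping $\alpha$ fixed. Let $P_0$ be $(0)$ or a special prime, and let $A$ be the ring of Lemma~\ref{lem large} for $P_0$. Applying that lemma to each of the $r$ factors, we obtain a continuous map $t\mapsto n(t)$ from some $A^m$ to $(H')^r$ with the following property. Replacing $\vp$ by $\vp n(t)$ does not change $\alpha$, and it adds to $(z(\vp_\iota))_{\iota\in I}$ the vector with coordinates $t$ in a fixed basis of $\Mat_{h\times h'}(\kappa_{P_0})^I$. For a given type, it thus replaces $\Phi_i(\xi,y)$ by
\begin{equation}\label{eq shift}
\Phi_i(\xi,y)+\Psi_i(t)\xi,
\end{equation}
where $t\mapsto(\Psi_0(t),\Psi_1(t),\Psi_2(t))$ is linear. Since $(\ve_{i,\iota})$ has rank $3$, this linear map is surjective from $\kappa_{P_0}^m$ onto $\Mat_{h\times h'}(\kappa_{P_0})^3$. If $P_0=(0)$, it remains surjective modulo every ordinary prime.

By Fubini's theorem and the invariance of Haar measure, a Borel set $\mathcal{B}\subseteq\cG$ has measure $1$ if, for almost every $\vp$, we have $\vp n(t)\in\mathcal{B}$ for almost every $t$.

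\begin{lem}\label{lem one prime}
Let $\vp$ satisfy the conclusion of Lemma~\ref{lem alpha}, and let $P$ have height $1$. Take $P_0=P$ if $P$ is special, and $P_0=(0)$ otherwise. Then $\vp n(t)$ is good at $P$ for almost every $t$.
\end{lem}
\begin{proof}
Choose a subspace $U'\subseteq\Ker\alpha$ of dimension $h+1$ that injects into $\kappa_P^{h'}$. By \eqref{eq shift}, the restriction of the triple to $U'$ is a surjective affine function of $t\bmod P$. By Lemma~\ref{lem triple}, it is non-degenerate outside the zeros of a non-zero polynomial, and these form a null set. A triple that is non-degenerate on $U'$ is non-degenerate on $\Ker\alpha$. Since there are finitely many types, the assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop generic}]
By Lemma~\ref{lem triple}, a tuple is good at $P$ if and only if the maps
\begin{equation}\label{eq total}
\Bigl(\alpha\otimes1,\ \sum_i\Phi_i\otimes\delta_i\Bigr)\colon(\kappa_P^{h'}\oplus\kappa_P^I)\otimes R^{j-1}\longrightarrow(\kappa_P^I\otimes R^{j-1})\oplus(\kappa_P^h\otimes R^j)
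\end{equation}
are surjective for all types and all $j_0\leq j<j_0+p$, and $\alpha$ is surjective. This is an open condition on $\vp$. By Lemma~\ref{lem one prime}, the tuples that are good at all special primes form an open set of measure $1$.

It remains to treat the ordinary primes. For them, $\alpha$ and the maps \eqref{eq total} are the reductions of finitely many matrices over $\Omega$. Let $J(\vp)\subseteq\Omega$ be the product of their ideals of maximal minors. Then $\vp$ is good at an ordinary prime $P$ if and only if $J(\vp)\not\subseteq P$. So the set $\mathcal{B}$ of tuples that are good at all ordinary primes is the union, over $e\geq1$, of the closed sets $\{\vp\mid g_0^e\in J(\vp)\}$. In particular it is a Borel set.

We show that $\mathcal{B}$ has measure $1$. Take $P_0=(0)$, and fix a type and a tuple $\vp$ as in Lemma~\ref{lem alpha} with $\chi(\vp_\iota)\neq1$ for all $\iota$. After inverting $g_0\prod_\iota(\chi(\vp_\iota)-1)$, the projection identifies $\Ker\alpha$ with a free module of rank $h'$. The values of $t$ for which \eqref{eq shift} is degenerate on $\Ker\alpha$ then form a closed subscheme of affine $m$-space. By Lemma~\ref{lem triple}, its generic fibre has codimension at least $h'-h\geq3$. We apply Lemma~\ref{lem sieve} to its closure in $\mathbb{A}^m_\Omega$, for each type. It follows that, for almost every $t$, the tuple $\vp n(t)$ is good at all ordinary primes outside a finite set that does not depend on $t$. Lemma~\ref{lem one prime} handles this finite set. Hence $\mathcal{B}$ has measure $1$.

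Lastly, we show that almost every $\vp\in\mathcal{B}$ is an interior point. Let $\mathcal{A}$ be the $\Omega$-algebra of functions on $\cG$ generated by the $\chi(\vp_\iota)^{\pm1}$ and by the entries of $c(\vp_\iota)$, $x(\vp_\iota)$, and $z(\vp_\iota)$. It is noetherian, and it is stable under left translations by the cocycle relations and \eqref{eq z}. The ideal $J(\vp)$ is generated by the values at $\vp$ of a fixed finite subset of $\mathcal{A}$.

For $\vp\in\mathcal{B}$, write $J(\vp)=fJ'$, where $f$ divides a power of $g_0$ and $J'\supseteq\MM^e$ for some $e$. Up to units there are countably many such $f$. So by Lemma~\ref{lem interior}, for almost every $\vp\in\mathcal{B}$, we have $J(\vp')\subseteq(f)$ for all $\vp'$ near $\vp$. Division by $f$ is continuous on $f\Omega$. Hence, for $\vp'$ close enough to $\vp$, the generators of $f^{-1}J(\vp')$ are congruent to those of $J'$ modulo $\MM^{e+1}$. Nakayama's Lemma gives $f\MM^e\subseteq J(\vp')$, so $\vp'\in\mathcal{B}$. This finishes the proof.
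\end{proof}

\section{Theorem~\ref{main} and its corollaries}\label{sec proof}
\subsection{Proof of Theorem~\ref{main}}
A prime of $k_0$ splits completely in $k(\mu_p)$ if and only if it does so in $N(\mu_p)$. Let $\mathcal{U}\subseteq\cG$ be open and closed, and stable under conjugation by $G_{k_0}$ in each coordinate. Order the $r$-tuples of distinct such primes by the norm of their product. By Chebotarev's theorem and Landau's count of products of $r$ primes, the tuples that are prime to $S$ and whose Frobenius elements lie in $\mathcal{U}$ have density equal to the measure of $\mathcal{U}$.

Let $\epsilon>0$. By Proposition~\ref{prop generic}, there is an open and closed set of good tuples of measure greater than $1-\epsilon$. Take for $\mathcal{U}$ the union of its conjugates. We see that the ideals in $\cM_r$ that admit no good tuple of Frobenius elements have upper density at most $\epsilon$. So they have density $0$. For all other ideals, the assertion is Proposition~\ref{prop criterion}. \qed

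\subsection{Proof of Corollaries~\ref{cor prime} and \ref{cor Galois}}
Take $k_0=\Q$. The primes dividing $\mm$ are unramified in $k$, so the fields $kF$ in both corollaries satisfy \ref{B} and \ref{C}. It remains to estimate how often \ref{A} holds.

\begin{proof}[Proof of Corollary~\ref{cor prime}]
Since $p$ is odd and unramified, the map $\beta\mapsto1+p\beta$ identifies $\mathcal{O}_k/p$ with the group of principal units at $p$ modulo $p$-th powers. The same holds for $N$. Since $p$ does not divide the class number of $k$, the reciprocity map $\mathcal{O}_k/p\to X_p(k)/p$ is surjective.

Because $p$ is unramified in $N$, the module $\mathcal{O}_N/p$ has a generator $\beta$ over $\F_p[\Gal(N/\Q)]$, and the trace $\mathcal{O}_N/p\to\mathcal{O}_k/p$ is surjective. Let $\gamma\in X_p(N)/p$ be the image of $\beta$. Then the conjugates of $\gamma$ generate $X_p(k)/p$. The degree of $N(\mu_p)/N$ is prime to $p$. So a positive density of primes $\ell$ split completely in $N(\mu_p)$ and have a prime factor in $N$ with Frobenius element $\gamma$. These primes satisfy \ref{A}, and we apply Theorem~\ref{main} with $r=1$.
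\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor Galois}]
The degree of $N(\mu_p)/k$ is prime to $p$. Hence the images of $\vp_1,\ldots,\vp_r$ in $X_p(k)/p$ are independent and uniformly distributed. This space has fewer than $p^d$ hyperplanes, so \ref{A} fails with probability less than $p^{d-r}$.
\end{proof}

\subsection{An application}
Ozaki's Non-freeness Conjecture asserts that the Galois group of the maximal unramified pro-$p$-extension of a cyclotomic $\Z_p$-extension is never free of rank at least $2$. Fujii \cite[Theorem~1.2]{Fujii2011} deduced it from Conjecture~\ref{GGC} for fields in which $p$ splits completely. Our construction can preserve this splitting.

\begin{cor}
Let $k$ and $p$ be as in Corollary~\ref{cor prime} or \ref{cor Galois}, and suppose that $p$ splits completely in $k$. Then there are infinitely many cyclic fields $F$ of degree $p$ such that $p$ splits completely in $kF$, and both Conjecture~\ref{GGC} and the Non-freeness Conjecture are true for $kF$ and $p$.
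\end{cor}
\begin{proof}
The prime $p$ splits in $F$ if every prime factor of the conductor splits completely in $\Q(\mu_p,\sqrt[p]{p})$. The group $G_N$ acts on $\Gal(N(\mu_p,\sqrt[p]{p})/N(\mu_p))$ through $\omega\neq1$. So this extension is linearly disjoint over $N(\mu_p)$ from the maximal abelian extension of $N$. Therefore the splitting condition and \ref{A} hold together with positive density, for $r=1$ in the first case and for $r>d$ in the second.
\end{proof}
In connection with the $\lambda$-invariants of $\Z_p$-extensions, Yanagisawa \cite[\S8.5]{Yanagisawa} proposed to look for fields of a given degree $2n$, abelian over $\Q$ or over an imaginary quadratic field, in which $p$ splits completely and for which Conjecture~\ref{GGC} is true. Taking for $k$ an imaginary abelian field of degree $2n/p$ in which $p$ splits completely, we obtain infinitely many such fields for every odd $p$ and every multiple $n\geq3p$ of $p$.

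\end{document}
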